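\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\FOar}{\ensuremath{\mathrm{FO}(+,\times)}}
\newcommand{\DynFO}{\ensuremath{\mathrm{DynFO}}}
\newcommand{\DynFOar}{\ensuremath{\mathrm{DynFO}(+,\times)}}
\newcommand{\NC}{\ensuremath{\mathrm{NC}}}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathcal C}
\newcommand{\Q}{\mathcal Q}

\title{Minimum Cuts under Multiple Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Datta, Mukherjee, Vortmeier, and Zeume asked which queries can be updated by first-order formulas when many tuples change at once. They showed that Reachability tolerates changes to $O(\log n/\log\log n)$ nodes.

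We prove that an exact minimum cut of a weighted undirected graph can be maintained in $\DynFOar$ under changes to $O(\log^c n)$ edges, for every fixed $c$. Weights may have $n$ bits, and a change may replace them arbitrarily. The program is deterministic and uniform, and the bound on the number of changed edges is optimal. The result extends to minimum $r$-cuts for fixed $r$, and to the list of all cuts within a constant factor of a positive minimum.
\end{abstract}

\section{Introduction}

When a database changes, one would like to obtain the new answer to a query with less effort than a fresh evaluation takes. Dong, Su, and Topor~\cite{DST95} and Patnaik and Immerman~\cite{PI97} proposed a demanding version of this goal: the answer, and any auxiliary relations, must be updated by first-order formulas. The queries for which this is possible form the class $\DynFO$. With built-in arithmetic one obtains $\DynFOar$, which corresponds to updates in constant parallel time on polynomially many processors.

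Reachability is in $\DynFO$ under changes of single edges~\cite{DKMSZ18}. Datta, Mukherjee, Vortmeier, and Zeume~\cite{DMVZ18} went on to consider larger changes. They reduce a change to the determinant of a small matrix, and show that determinants of dimension $O(\log n/\log\log n)$ are first-order definable. The same bound on changes was later obtained for matrix rank~\cite{DGJ22}. Undirected reachability can be maintained under changes of polylogarithmic size~\cite{DKM20}. Several further queries can be maintained under such changes if the update formulas are iterated $O(\log\log n)$ times~\cite{DKM24}.

Once one knows that a graph is connected, the next question is how well it is connected. Much less has been known about this. Patnaik and Immerman maintain $k$-edge connectivity for constant $k$~\cite{PI97}. For unweighted graphs one can also pass through flows to the size of a maximum matching. This gives non-uniform programs for $O(\log n/\log\log n)$ changes~\cite{DKMSZ18,DGJ22}. Flows are an unpromising route for weights in binary, since maximum flow is then P-complete~\cite{GSS82}.

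We show that none of these restrictions is necessary.

\begin{theorem}\label{thm:main}
For every $c\in\N$, a minimum cut of an undirected graph with $n$ nodes and $n$-bit edge weights, together with its weight, can be maintained in $\DynFOar$ under changes that affect $O(\log^c n)$ edges.
\end{theorem}

Larger changes are impossible, even for unweighted graphs (Proposition~\ref{prop:lower}). The method is not tied to two parts or to optimal cuts.

\begin{theorem}\label{thm:multi}
Fix $c\in\N$, an integer $r\ge2$, and a rational $\alpha\ge1$. For the graphs and changes of Theorem~\ref{thm:main}, one can maintain in $\DynFOar$ a minimum $r$-cut, its weight $\lambda_r$ and, whenever $\lambda_r>0$, a list of all $r$-cuts of weight at most $\alpha\lambda_r$.
\end{theorem}

The overall plan is that of~\cite{DMVZ18}: a slow precomputation reduces every change to a small static problem, which is then solved by a formula. Forests take the place of the inverse matrix, and the minimum cut of a small graph takes the place of the determinant.

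Several ingredients come from static algorithms. Karger~\cite{Kar00} finds minimum cuts by packing spanning trees, one of which crosses the cut at most twice. Thorup~\cite{Tho07,Tho08} used greedy packings for sequential dynamic cuts and for $r$-cuts. Our potential argument for such packings is that of~\cite{PST95,You95}. Breaking a spanning tree at failed edges and contracting the pieces is familiar from connectivity oracles~\cite{PT07}. For small graphs we use random contraction~\cite{KS96} with pairwise independent choices, as in the $\NC$ algorithm of Karger and Motwani~\cite{KM97}.

The new point is that a suitable packing need not be updated at all. One change may alter the minimum cut weight by an exponential factor, and the new minimum cut may have been very heavy before. Nevertheless, there is a polynomial-size family of forests, computable in $\NC$ from the old graph alone, that works for every change. For each change, some member has few components and meets the new cut in only constantly many \emph{unchanged} edges.

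\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:framework} fix the notation and the dynamic setting. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cuts} and Theorem~\ref{thm:multi} in Section~\ref{sec:multi}. Section~\ref{sec:conclusion} discusses the limits of the results.

\section{Preliminaries}\label{sec:prelim}

Structures have domain $[n]=\{0,\dots,n-1\}$. Formulas of $\FOar$ may use the order, addition, and multiplication of $[n]$. This logic equals uniform $\mathrm{AC}^0$~\cite{BIS90}. Tuples encode numbers with $O(\log n)$ bits, and formulas can access these bits. A \emph{long number} has $n^{O(1)}$ bits and is stored as the set of positions of its ones. Logarithms are binary. We assume that $n$ is sufficiently large, as finitely many domain sizes can be hard-coded.

A \emph{graph} $G=(V,w)$ assigns a weight $w(e)\in\N$ to every two-element subset $e$ of $V$. We call all these subsets edges and regard those of weight $0$ as absent. For $K\subseteq V$, let $\delta(K)$ be the set of edges that \emph{leave} $K$, that is, have exactly one end in $K$. For a partition $\C$ of $V$, let $\delta(\C)$ be the set of edges between different parts. Their total weight is the \emph{weight} $w(\C)$.

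An \emph{$r$-cut} is a partition into $r$ non-empty parts, and $\lambda_r(G)$ is the least weight of an $r$-cut. A \emph{cut} is a $2$-cut. The \emph{quotient} $G/\Q$ by a partition $\Q$ has the parts of $\Q$ as nodes, and the weight between two parts is the total weight of the edges joining them. Partitions of $G/\Q$ correspond to the partitions of $V$ that $\Q$ refines, and have the same weights. A \emph{forest} always contains all nodes, possibly as singleton components.

We use the following standard facts.

\begin{lemma}\label{lem:fo}
For every fixed $c$, formulas of $\FOar$ can
\begin{enumerate}[(a)]
\item test whether a definable set of tuples has at most $\log^c n$ elements and, if so, number its elements in increasing order;
\item compare, subtract, and shift long numbers, and add up to $\log^c n$ of them; and
\item define the connected components of a definable edge set on at most $\log^c n$ nodes.
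\end{enumerate}
\end{lemma}

\begin{proof}
Sums of polylogarithmically many numbers of polylogarithmic length are definable~\cite[Theorem~5.1]{HAB02}.

(a) The differences of the elements of such a set have $O(\log^{2c+1}n)$ prime factors in total. So one can guess a prime of polylogarithmic size modulo which the elements are distinct. The elements below a given one can then be counted by counting their residues.

(b) Operations on two long numbers are first-order. For the iterated sum, split all summands into blocks of $\lceil\log n\rceil$ bits and add each column of blocks. Each column sum fits into two blocks. Hence the even columns form one long number and the odd columns another, and it remains to add these two.

(c) This is Nepomnja\v{s}\v{c}i\u{\i}'s argument~\cite{Nep70}. Number the nodes using (a). A walk with $\lceil\sqrt{\log n}\,\rceil$ steps then has a description of $o(\log n)$ bits and can be quantified. Replacing the edge set by the pairs joined by walks of at most this length, $2c$ times in succession, gives the components.
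\end{proof}

Sorting, iterated addition, connected components, and rooted spanning forests are computable in deterministic $\NC$. So are maximal matchings~\cite{Lub86}.

\section{Dynamic Framework for Multiple Changes}\label{sec:framework}

We work in the setting of~\cite{DMVZ18}.

\paragraph{Changes.}
The input is a graph on $[n]$ with $n$-bit weights. It is stored as the set of triples $(u,v,i)$ such that $u<v$ and bit $i$ of $w(\{u,v\})$ is one. A change \emph{affects $k$ edges} if it assigns new weights to at most $k$ edges. There is no bound on the number of bits it alters. A change of an unweighted graph that affects $k$ nodes, in the sense of~\cite{DMVZ18}, affects at most $k^2$ edges.

\paragraph{Dynamic programs.}
A dynamic program has finitely many auxiliary relations. These and the input are empty at the start. After each change, every auxiliary relation is redefined by a fixed $\FOar$ formula, which reads the new input and the old auxiliary relations. The program \emph{maintains} a problem if designated relations hold a correct answer after every change.

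A \emph{list} is a family of relations indexed by tuples of fixed length. Repetitions are allowed. A partition with at most $b$ parts is stored as a map to $[b]$.

\paragraph{Precomputation with delay.}
We need a simple form of the muddling technique of~\cite{DMSVZ19}.

\begin{lemma}\label{lem:delay}
For every $\NC$ algorithm $\A$ there are $a\in\N$ and a dynamic program with the following property, where $d=\lceil\log n\rceil^a$. The program records whether more than $d$ changes have occurred. If so, it stores the input $G_0$ from $d$ changes ago together with $\A(G_0)$.
\end{lemma}

\begin{proof}
$\NC$ coincides with first-order induction of polylogarithmic depth~\cite[Chapter~5]{Imm99}. So there are $a$ and a formula $\psi$ such that $\A(G)$ is definable from the $d$-th iterate of $X\mapsto\psi(G,X)$, started at $\emptyset$.

The program has slots $0,\dots,d$, indexed by an extra coordinate, and marks which slots are filled. After a change it writes $(G,\emptyset)$ into slot $0$, where $G$ is the new input. At the same time, if slot $i<d$ held $(H,X)$, it writes $(H,\psi(H,X))$ into slot $i+1$. By induction, after more than $i$ changes slot $i$ holds the input from $i$ changes ago and its $i$-th iterate.
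\end{proof}

\section{Minimum Cuts under Multiple Changes}\label{sec:cuts}

This section proves Theorem~\ref{thm:main}. By Lemma~\ref{lem:delay}, we may precompute forests for a graph that differs from the current one in polylogarithmically many edges. The update formulas try every stored forest. They remove from it the changed edges and constantly many guessed edges, contract the remaining components, and search the resulting small graph.

Section~\ref{sec:reduction} gives this reduction. It relies on two theorems, about packing forests and about small graphs, which are proved in Sections~\ref{sec:packing} and~\ref{sec:small}. All weighted graphs below have total weight less than $2^{3n}$.

\subsection{Cuts and Forest Packings}\label{sec:reduction}

Edge connectivity can collapse under one change. We therefore use a weaker property that degrades slowly. A graph is \emph{$(\theta,h)$-robust} if, in every partition of its nodes, at most $h$ parts $K$ satisfy $w(\delta(K))<\theta$. For multigraphs we count edges instead of adding weights.

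A partition $\C$ is \emph{$b$-light} in $G$ if it has at most $b$ parts and there is a power of two $\theta\ge1$ such that
\[
G\text{ is }(\theta,b)\text{-robust}\qquad\text{and}\qquad w(\C)\le b\theta .
\]
We may assume $\theta\le2^{3n}$, since any larger $\theta$ can be replaced by $2^{3n}$. A \emph{$b$-list} for $G$ is a list of partitions with at most $b$ parts, each with its correct weight, that includes all $b$-light partitions. It may include others too.

\begin{theorem}\label{thm:core}
There is an $\NC$ algorithm $\A$ such that, for all integers $b,c\ge1$, the following holds. If graphs $G_0$ and $G$ on $[n]$ differ in at most $\log^c n$ edges, then a $b$-list for $G$ is definable in $\FOar$ from $G_0$, $\A(G_0)$, and $G$.
\end{theorem}

It is important that $\A$ does not depend on $c$.

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
Let $M$ be the least power of two with $M\ge n^2$. Let $\widetilde G$ have the weights $\widetilde w(e)=Mw(e)+1$. Then $w(\C)=\lfloor\widetilde w(\C)/M\rfloor$ for every partition $\C$. Hence a minimum cut of $\widetilde G$ is a minimum cut of $G$.

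We have $\lambda_2(\widetilde G)\ge1$. Let $\theta$ be the largest power of two with $\theta\le\lambda_2(\widetilde G)$. Then $\widetilde G$ is $(\theta,1)$-robust and its minimum cuts weigh less than $2\theta$. So they are $2$-light.

Apply Lemma~\ref{lem:delay} to the algorithm $G_0\mapsto\A(\widetilde G_0)$. After more than $d$ changes, $\widetilde G_0$ and $\widetilde G$ differ in $O(d\log^c n)$ edges, which is at most $\log^{a+c+1}n$. Theorem~\ref{thm:core} provides a $2$-list for $\widetilde G$. The program outputs the first cut of least weight in this list.

During the first $d$ changes, only polylogarithmically many edges have positive weight. The program then separates an isolated node, which gives a cut of weight $0$.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:core}. First we remove the long weights. For a graph $G$ with $s$ nodes, let $\mu$ be the least power of two with $\mu\ge8s^2$. Let $G^\theta$ be the multigraph with
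\[
\min\{\mu,\lceil\mu\,w(e)/\theta\rceil\}
\]
copies of each edge $e$.

\begin{lemma}\label{lem:round}
If $G$ is $(\theta,h)$-robust, then $G^\theta$ is $(\mu,h)$-robust. A set of edges of weight at most $b\theta$ has at most $(b+1)\mu$ copies in $G^\theta$.
\end{lemma}

\begin{proof}
Suppose $w(\delta(K))\ge\theta$. Either some edge of $\delta(K)$ has $\mu$ copies, or each of its edges $e$ has at least $\mu w(e)/\theta$ copies. In both cases at least $\mu$ copies leave $K$. For the second claim, rounding up adds at most $s^2\le\mu$ copies in total.
\end{proof}

A robust multigraph may be disconnected, so it need not have a spanning tree. It does have forests with few components that use its edges evenly.

\begin{theorem}\label{thm:packing}
There is an $\NC$ algorithm that takes a multigraph $H$, a positive multiple $\mu$ of $8$, and $h\ge1$, with both numbers in unary. It outputs forests $T_1,\dots,T_N$ of $H$, where $N\ge1$. If $H$ is $(\mu,h)$-robust, then
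\begin{enumerate}[(a)]
\item every $T_i$ has fewer than $4h$ components, and
\item every edge of $H$ lies in at most $16N/\mu$ of the forests.
\end{enumerate}
\end{theorem}

The next theorem plays the role that small determinants play in~\cite{DMVZ18}. It covers every polylogarithmic size.

\begin{theorem}\label{thm:small}
Fix integers $b,c\ge1$. Over a domain of size $n$, a $b$-list for a graph with at most $\log^c n$ nodes is definable in $\FOar$.
\end{theorem}

It remains to see how formulas obtain the small graph. Its weights are sums of up to $n^2$ numbers, so they cannot be added up directly.

For a forest $T$ on $[n]$, choose a root in every component, and let $T_u$ be the set of descendants of $u$, including $u$. The \emph{table} of $T$ for $G_0=([n],w_0)$ consists of the parent relation, the ancestor relation, and the long numbers
\[
S_T(u,v)=\sum_{x\in T_u}\ \sum_{y\in T_v\setminus\{x\}}w_0(\{x,y\})\qquad(u,v\in[n]).
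\]
Tables are computable in $\NC$.

\begin{lemma}\label{lem:quotient}
Let $G_0$ and $G$ differ in at most $\log^c n$ edges. Let $Y$ be a set of edges, and let $\Q$ be the partition into components of $T\setminus Y$. Given $G_0$, $G$, $Y$, and the table of $T$ for $G_0$, formulas can test whether $|\Q|\le\log^{c+1}n$. If so, they can define $\Q$ and $G/\Q$.
\end{lemma}

\begin{proof}
Let $Z$ consist of the roots of $T$ and the lower ends of the edges in $T\cap Y$. For a node $x$, let $\mathrm{top}(x)$ be its lowest ancestor in $Z$, possibly $x$ itself. The parts of $\Q$ are the sets $K_z=\mathrm{top}^{-1}(z)$ for $z\in Z$. By Lemma~\ref{lem:fo}(a) we can test the size of $Z$ and number its elements.

For $z\in Z$, let $\mathrm{ch}(z)$ be the set of $z'\in Z$ that have a parent in $K_z$. The indicator functions satisfy
\[
\mathbf 1_{K_z}=\mathbf 1_{T_z}-\sum_{z'\in\mathrm{ch}(z)}\mathbf 1_{T_{z'}} .
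\]
Hence the $w_0$-weight between two distinct parts is a signed sum of at most $|Z|^2$ values of $S_T$. To get the weight in $G$, add $w(e)-w_0(e)$ for each changed edge $e$ between the two parts. Lemma~\ref{lem:fo}(a) and (b) apply to the positive and the negative terms separately.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:core})]
For all $\theta\in\{2^0,\dots,2^{3n}\}$ and $h\in\{1,\dots,n\}$, algorithm $\A$ applies Theorem~\ref{thm:packing} to $(G_0^\theta,\mu,h)$. It stores every resulting forest with its table. A forest contains at most one copy of each edge, so we view it as a set of edges of $G_0$.

Let $D$ be the set of edges on which $G_0$ and $G$ differ, and let $k=|D|$. The formulas range over all stored forests $T$ and all sets $X$ of at most $16(b+1)$ edges. Such a choice is described by a tuple of fixed length. Let $\Q$ be the partition into components of $T\setminus(D\cup X)$. If $|\Q|\le\log^{c+1}n$, the formulas define $G/\Q$ by Lemma~\ref{lem:quotient}, and a $b$-list for $G/\Q$ by Theorem~\ref{thm:small}. They list the corresponding partitions of $[n]$. All listed weights are correct.

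Now let $\C$ be $b$-light in $G$, with witness $\theta$. We show that $\C$ is listed.

In any partition, at most $2k$ parts contain an end of an edge of $D$. For every other part $K$ we have $w_0(\delta(K))=w(\delta(K))$. Hence $G_0$ is $(\theta,h)$-robust for $h=b+2k\le n$. By Lemma~\ref{lem:round}, the forests $T_1,\dots,T_N$ stored for $\theta$ and $h$ satisfy both conclusions of Theorem~\ref{thm:packing}.

The set $\delta(\C)\setminus D$ has the same weight in $G_0$ as in $G$, namely at most $b\theta$. So it has at most $(b+1)\mu$ copies in $G_0^\theta$, and therefore
\[
\sum_{i=1}^N\bigl|T_i\cap(\delta(\C)\setminus D)\bigr|\le(b+1)\mu\cdot\frac{16N}{\mu}=16(b+1)N .
\]
Thus for some $T=T_i$ the set $X=T\cap(\delta(\C)\setminus D)$ has at most $16(b+1)$ edges.

For this choice, $T\setminus(D\cup X)$ contains no edge of $\delta(\C)$, so $\Q$ refines $\C$. Moreover
\[
|\Q|\le4h+k+16(b+1)\le\log^{c+1}n .
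\]
Every partition of $G/\Q$ is a partition of $G$, so $G/\Q$ is $(\theta,b)$-robust. Hence $\C$ is $b$-light in $G/\Q$ and appears in its $b$-list.
\end{proof}

\subsection{Packing Forests in Parallel}\label{sec:packing}

Here we prove Theorem~\ref{thm:packing}. Let $H$ have $n$ nodes and $m$ edges.

The constant in (b) is essential, because a formula can guess only constantly many edges. Adding forests greedily one at a time would take too long, since $\mu$ may be polynomial in $n$. We therefore build them in batches of $\mu/4$. Within a batch the forests grow by Bor\r{u}vka steps, and a forest with many components must avoid the edges that have been used most. Put $R=16\lceil\log(\mu n)\rceil$.

\begin{lemma}\label{lem:batch}
Given $H$, $\mu$, $h$, and an ordering $e_1,\dots,e_m$ of the edges, one can compute $\mu/4$ forests in $\NC$. If $H$ is $(\mu,h)$-robust, they satisfy:
\begin{enumerate}[(i)]
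\item every forest has fewer than $4h$ components;
\item every edge lies in at most $R$ forests; and
\item for every forest $T$ and all reals $y_1\ge\dots\ge y_m\ge0$,
\[
\sum_{e_i\in T}y_i\le\frac8\mu\sum_{i=1}^m y_i .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $\mu/4$ forests without edges. A forest is \emph{active} if it has at least $4h$ components. If an active forest has $p$ components, the edge $e_i$ is \emph{allowed} for it if $i>p\mu/8$. A component is \emph{good} if at least $\mu/2$ allowed edges leave it. Perform $R$ rounds of the following steps.
\begin{enumerate}[(1)]
\item Form a bipartite graph. Its left nodes are the pairs $(T,K)$ of an active forest $T$ and a good component $K$ of $T$. Its right nodes are the edges of $H$. Join $(T,K)$ to all edges that leave $K$ and are allowed for $T$.
\item Compute a maximal matching of this graph.
\item For each active $T$, take the edges matched to its components, and add to $T$ a maximal subset of them that creates no cycle.
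\end{enumerate}
Each round is in $\NC$. A round adds each edge to at most one forest, which gives (ii).

For (i), consider an active forest with $p$ components. By robustness, at most $h\le p/4$ of them are left by fewer than $\mu$ edges. At most $p\mu/8$ edges are not allowed, and each leaves at most two components. So at most $p/2$ components are left by more than $\mu/2$ such edges. The remaining components, at least $p/4$ in number, are good.

Let $P$ be the total number of components of the active forests. The bipartite graph has at least $P/4$ left nodes, each of degree at least $\mu/2$. Each right node has degree at most $2\cdot\mu/4=\mu/2$. By Hall's theorem some matching covers all left nodes. The maximal matching therefore has size at least $P/8$.

In step (3), every matched component merges with at least one other component. So the round removes at least $P/16$ components. Inactive forests stay inactive, and hence the new value of $P$ is at most $\frac{15}{16}P$. Initially $P\le\mu n/4$. After $R$ rounds $P<1$, so no forest is active.

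For (iii), list the edges of $T$ in order of insertion, with ties within a round broken arbitrarily. Suppose $e_i$ lowers the number of components from $q$ to $q-1$. At the start of its round $T$ had $p\ge q$ components, so $i>q\mu/8$. By monotonicity,
\[
y_i\le\frac8\mu\sum_{(q-1)\mu/8<j\le q\mu/8}y_j .
\]
Different edges of $T$ have different values of $q$, so these ranges of $j$ are disjoint. Summing gives (iii).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:packing})]
Let $L=\lceil\log(m+2)\rceil$. Apply Lemma~\ref{lem:batch} $RL$ times in succession. Before each batch, sort the edges by non-increasing \emph{load} $\ell(e)$, the number of earlier forests that contain $e$. This yields $N=RL\mu/4$ forests in polylogarithmic depth. Property (a) follows from (i).

For (b), let $y(e)=2^{\ell(e)/R}$ and $\Phi=\sum_e y(e)$. These numbers occur only in the analysis. Suppose a batch uses the edge $e$ exactly $a(e)$ times. By (ii) we have $a(e)\le R$, so $2^{a(e)/R}\le1+a(e)/R$ by convexity. By (iii), the batch increases $\Phi$ by at most
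\[
\frac1R\sum_e a(e)\,y(e)=\frac1R\sum_T\sum_{e\in T}y(e)\le\frac1R\cdot\frac\mu4\cdot\frac8\mu\,\Phi=\frac2R\,\Phi ,
\]
where $T$ ranges over the batch. Initially $\Phi=m\le2^L$. At the end, therefore, $\Phi\le2^L(1+2/R)^{RL}\le2^{4L}$. Hence every load is at most $4RL=16N/\mu$.
\end{proof}

\subsection{Defining the Light Partitions of Small Graphs}\label{sec:small}

We turn to Theorem~\ref{thm:small}. A partition of $s\le\log^c n$ nodes takes too many bits to be quantified directly. We show that a light partition can be recovered from $\theta$ and $O(\log^2 s)$ further bits. These bits select edges to contract. The selected edges are determined without reference to earlier contractions, so decoding takes only one computation of connected components.

Let $G$ have node set $[s]$, and let $\C$ be $b$-light with witness $\theta$. Put $\beta=b+1$. Let $C$ be the set of copies in $G^\theta$ of the edges of $\delta(\C)$. By Lemma~\ref{lem:round}, $G^\theta$ is $(\mu,b)$-robust and $|C|\le\beta\mu$. Here $\mu=O(s^2)$.

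For $u<v$ and $0\le i<\mu$, identify the $i$-th copy of $\{u,v\}$ with the number $(us+v)\mu+i<s^2\mu$. Let $q$ be the least prime above $4\beta s^2\mu$, and let $t=\lfloor q/(4\beta\mu)\rfloor$. For $x,y\in[q]$, define the \emph{sample}
\[
E_{x,y}=\{e\in G^\theta:(xe+y)\bmod q<t\}.
\]
If $x$ and $y$ are uniformly random, the events $e\in E_{x,y}$ are pairwise independent. Each has probability $\pi=t/q$, and
\[
\frac1{8\beta\mu}\le\pi\le\frac1{4\beta\mu}.
\]

\begin{lemma}\label{lem:sample}
Let $\Q$ refine $\C$ and have $p\ge10\beta$ parts. Then some sample is disjoint from $C$, and merging parts of $\Q$ along its edges leaves at most $(1-\frac1{128\beta})p$ parts.
\end{lemma}

\begin{proof}
At most $b$ parts are left by fewer than $\mu$ edges of $G^\theta$. At most $4\beta$ parts are left by more than $\mu/2$ edges of $C$. So at least $p-5\beta\ge p/2$ parts $K$ have a set $A_K$ of exactly $\mu/2$ leaving edges outside $C$.

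Say that such a part \emph{succeeds} if the sample meets $A_K$ and is disjoint from $C$. For $e\in A_K$, consider the event that $e$ is the only sampled edge of $A_K\cup C$. This set has at most $2\beta\mu$ edges. By pairwise independence the event has probability at least $\pi(1-2\beta\mu\pi)\ge\pi/2$. These events are disjoint for different $e$, so $K$ succeeds with probability at least
\[
\frac\mu2\cdot\frac\pi2\ge\frac1{32\beta}.
\]

By averaging, there is a sample for which at least $p/(64\beta)$ parts succeed. This number is positive, so the sample is disjoint from $C$. Each successful part merges with another part, which removes at least $p/(128\beta)$ parts.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:small})]
Start from the partition into singletons, and apply Lemma~\ref{lem:sample} as long as there are at least $10\beta$ parts. No sample meets $C$, so every partition obtained refines $\C$. The process stops after at most $128\beta\lceil\log s\rceil$ samples. Thus $\C$ is determined by
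\begin{enumerate}[(1)]
\item the exponent $j\le3n$ with $\theta=2^j$;
\item a sequence of at most $128\beta\lceil\log s\rceil$ pairs $(x,y)\in[q]^2$; and
\item a map $[10\beta]\to[b]$, which assigns to the parts of $\C$ the components of the union of these samples, taken in order of their least nodes.
\end{enumerate}
Since $q=O(s^4)$, item (2) has $O((\log\log n)^2)$ bits. So the whole description is a tuple of fixed length, and we use these tuples as the indices of the list.

A formula decodes an index as follows. The multiplicities in $G^\theta$ are obtained from the weights by a shift, rounding, and a comparison. Whether some copy of an edge lies in one of the samples is a statement about numbers with $O(\log\log n)$ bits. The components are definable by Lemma~\ref{lem:fo}(c). If there are $10\beta$ or more, the index is discarded. Otherwise item (3) gives a partition. Its weight is a sum of at most $s^2$ long numbers, which is definable by Lemma~\ref{lem:fo}(b).
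\end{proof}

\section{Multiway and Near-Minimum Cuts under Multiple Changes}\label{sec:multi}

Theorem~\ref{thm:core} covers all light partitions. To prove Theorem~\ref{thm:multi}, it is therefore enough to check that near-minimum $r$-cuts are light.

\begin{lemma}\label{lem:light}
If $\lambda_r(G)>0$, then every $r$-cut of weight at most $\alpha\lambda_r(G)$ is $\lceil2\alpha r\rceil$-light.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_r(G)$, and let $\theta$ be the largest power of two with $\theta\le\lceil\lambda/r\rceil$. Every integer below $\theta$ is below $\lambda/r$.

Suppose some partition has $r$ parts $K$ with $w(\delta(K))<\theta$. Take $r-1$ of them, together with the non-empty set of all other nodes. This is an $r$-cut of weight less than $\lambda$, a contradiction. So $G$ is $(\theta,r-1)$-robust. Finally $\lambda<2r\theta$, so the cuts in question weigh at most $2\alpha r\theta$.
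\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:multi})]
Let $b=\lceil2\alpha r\rceil$, and define $\widetilde G$ as in the proof of Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:delay} to $G_0\mapsto(\A(G_0),\A(\widetilde G_0))$. After more than $d$ changes, Theorem~\ref{thm:core} gives $b$-lists for $G$ and for $\widetilde G$.

Since $\lambda_r(\widetilde G)>0$, the list for $\widetilde G$ contains a minimum $r$-cut of $\widetilde G$ by Lemma~\ref{lem:light}. This is a minimum $r$-cut of $G$, and its weight determines $\lambda_r(G)$. If $\lambda_r(G)>0$, the list for $G$ contains all $r$-cuts of weight at most $\alpha\lambda_r(G)$, and a formula selects exactly these.

During the first $d$ changes there are at least $r$ isolated nodes. Separating $r-1$ of them gives an $r$-cut of weight $0$.
\end{proof}

For single changes, built-in arithmetic can be avoided. Consider unweighted graphs, and call an edge \emph{critical} if it is present and lies in a minimum cut of the subgraph formed by the non-isolated nodes.

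\begin{corollary}
The set of critical edges can be maintained in $\DynFO$ under insertions and deletions of single edges.
\end{corollary}

\begin{proof}
The query does not depend on isolated nodes. For such queries, membership in $\DynFOar$ under single changes implies membership in $\DynFO$; see~\cite{DKMSZ18} and~\cite[Section~3]{DMVZ18}.

Form $G^+$ from $G$ by adding a path with edges of weight $n^2$. It runs through the isolated nodes in increasing order and then to the least non-isolated node, if there is one. A change of $G$ affects $O(1)$ edges of $G^+$. If $G$ has an edge, no minimum cut of $G^+$ crosses the path. The minimum cuts of $G^+$ then correspond to those of the non-isolated part of $G$.

After more than $d$ changes, we apply the formulas from the proof of Theorem~\ref{thm:multi} to $G^+$, with $r=2$ and $\alpha=1$. If the minimum weight is $0$, no edge is critical. Otherwise the critical edges are read off from the list. During the first $d$ changes the non-isolated part has polylogarithmic size, and Theorem~\ref{thm:small} supplies the lists for it directly.
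\end{proof}

\section{Conclusion}\label{sec:conclusion}

Minimum cuts can be maintained by first-order formulas under polylogarithmically many arbitrary weight changes. This is the largest possible number, by a parity argument like the one used for reachability in~\cite{DKM20}.

\begin{proposition}\label{prop:lower}
If the minimum cut weight of unweighted graphs can be maintained in $\DynFOar$ under changes that affect $f(n)\ge1$ edges, then $f(n)\le\log^{O(1)}n$.
\end{proposition}

\begin{proof}
Let $k=\min\{f(n),n-2\}$. Build a clique on the nodes $1,\dots,n-1$, and fix the resulting state of the program. Given $x\in\{0,1\}^k$, insert in one change the edges $\{0,i\}$ with $x_i=1$. Every cut that splits the clique has weight at least $n-2$, so the minimum cut weight is $\sum_i x_i$.

The update formula for its lowest bit therefore gives a circuit of constant depth and size $n^{O(1)}$ for the parity of $k$ bits. Such circuits have size $2^{k^{\Omega(1)}}$~\cite{Has86}. Hence $k$, and with it $f(n)$, is polylogarithmic.
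\end{proof}

The results stop short of $s$-$t$ cuts, directed cuts, and matchings. A minimum $s$-$t$ cut need not be light, so the forest packings say nothing about it. Moreover, we avoid the determinant obstacle identified in~\cite{DMVZ18} and do not remove it. Theorem~\ref{thm:small} shows that minimum cuts of polylogarithmic-size graphs are definable in $\FOar$. We do not know whether the same holds for determinants or maximum matchings. Since a single large change can create such an instance, a positive answer is necessary for maintaining either of them under polylogarithmic changes.

\begin{thebibliography}{99}\small

\bibitem{BIS90} D.~A.~M. Barrington, N.~Immerman, H.~Straubing. On uniformity within NC$^1$. \emph{J. Comput. Syst. Sci.} 41(3), 1990.

\bibitem{DGJ22} S.~Datta, C.~Gupta, R.~Jain, A.~Mukherjee, V.~R. Sharma, R.~Tewari. Dynamic meta-theorems for distance and matching. \emph{ICALP} 2022. arXiv:2109.01875.

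\bibitem{DKM24} S.~Datta, A.~Khan, A.~Mukherjee, F.~Tschirbs, N.~Vortmeier, T.~Zeume. Query maintenance under batch changes with small-depth circuits. \emph{MFCS} 2024. arXiv:2407.20031.

\bibitem{DKMSZ18} S.~Datta, R.~Kulkarni, A.~Mukherjee, T.~Schwentick, T.~Zeume. Reachability is in DynFO. \emph{J. ACM} 65(5), 2018.

\bibitem{DKM20} S.~Datta, P.~Kumar, A.~Mukherjee, A.~Tawari, N.~Vortmeier, T.~Zeume. Dynamic complexity of reachability: How many changes can we handle? \emph{ICALP} 2020. arXiv:2004.12739.

\bibitem{DMSVZ19} S.~Datta, A.~Mukherjee, T.~Schwentick, N.~Vortmeier, T.~Zeume. A strategy for dynamic programs: Start over and muddle through. \emph{Log. Methods Comput. Sci.} 15(2), 2019.

\bibitem{DMVZ18} S.~Datta, A.~Mukherjee, N.~Vortmeier, T.~Zeume. Reachability and distances under multiple changes. \emph{ICALP} 2018. arXiv:1804.08555.

\bibitem{DST95} G.~Dong, J.~Su, R.~Topor. Nonrecursive incremental evaluation of Datalog queries. \emph{Ann. Math. Artif. Intell.} 14, 1995.

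\bibitem{GSS82} L.~M. Goldschlager, R.~A. Shaw, J.~Staples. The maximum flow problem is log space complete for P. \emph{Theor. Comput. Sci.} 21, 1982.

\bibitem{Has86} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. \emph{STOC} 1986.

\bibitem{HAB02} W.~Hesse, E.~Allender, D.~A.~M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. Syst. Sci.} 65(4), 2002.

\bibitem{Imm99} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{Kar00} D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM} 47(1), 2000.

\bibitem{KM97} D.~R. Karger, R.~Motwani. An NC algorithm for minimum cuts. \emph{SIAM J. Comput.} 26(1), 1997.

\bibitem{KS96} D.~R. Karger, C.~Stein. A new approach to the minimum cut problem. \emph{J. ACM} 43(4), 1996.

\bibitem{Lub86} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.} 15(4), 1986.

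\bibitem{Nep70} V.~A. Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. \emph{Soviet Math. Dokl.} 11, 1970.

\bibitem{PI97} S.~Patnaik, N.~Immerman. Dyn-FO: A parallel, dynamic complexity class. \emph{J. Comput. Syst. Sci.} 55(2), 1997.

\bibitem{PT07} M.~P\u{a}tra\c{s}cu, M.~Thorup. Planning for fast connectivity updates. \emph{FOCS} 2007.

\bibitem{PST95} S.~A. Plotkin, D.~B. Shmoys, \'E.~Tardos. Fast approximation algorithms for fractional packing and covering problems. \emph{Math. Oper. Res.} 20(2), 1995.

\bibitem{Tho07} M.~Thorup. Fully-dynamic min-cut. \emph{Combinatorica} 27(1), 2007.

\bibitem{Tho08} M.~Thorup. Minimum $k$-way cuts via deterministic greedy tree packing. \emph{STOC} 2008.

\bibitem{You95} N.~E. Young. Randomized rounding without solving the linear program. \emph{SODA} 1995.

\end{thebibliography}
\end{document}
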